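\documentclass[aip,cp,amsmath,amssymb,reprint]{revtex4}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Simulating the Variational Quantum Eigensolver in Polynomial Time\\ for Unitary Coupled Cluster States with Bounded Local Amplitude Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give randomized classical algorithms for the energy of the unitary coupled cluster singles and doubles (UCCSD) state used in the Variational Quantum Eigensolver (VQE). The orbitals are divided into fragments of arbitrary size, each coupled to a bounded number of others. If every block of amplitudes has bounded Euclidean norm, the energy of the exponential ansatz can be estimated in time polynomial in the number of electrons, the size of the basis and the inverse error. The Trotterized ansatz, in any order, is simulable when a logarithmically weighted Euclidean norm is bounded globally or small on every block. For small blocks, the energy and the whole gradient cost, up to logarithms, as many operations as sampling one energy on a quantum computer. The guarantees are worst-case and allow the sum of the absolute amplitudes on a single orbital to diverge. The results are asymptotic, and no numerical calculations are reported.
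\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classical cost of two steps that take a quantum chemistry benchmark towards real chemistry: (1) enlarging the orbital basis, and (2) going from one molecule to a cluster or a polymer. Lolur \emph{et al.}~\cite{Lolur} measured this cost for the Variational Quantum Eigensolver (VQE)~\cite{Peruzzo} with the unitary coupled cluster singles and doubles (UCCSD) ansatz. For H$_2$O, replacing the STO-6G basis by 6-31G raised the register from 8 to 20 qubits and the time to solution from half a minute to almost three days. For cyanogen, with 29 qubits and 2815 parameters, one energy took 132 hours, and a gradient needed one such energy per parameter. They concluded that a simulator cannot outperform brute-force full configuration interaction (Full CI).

Later simulators work directly in the Full CI space~\cite{FQE,ffsim}, or truncate the calculation~\cite{Mullinax,Shang,ExcProp}. The worst-case polynomial guarantees that we know of require the amplitudes $\theta_\mu$ to be sparse or absolutely summable. Decompositions into Gaussian circuits have a cost exponential in $\sum_\mu|\theta_\mu|$~\cite{Hakkaku,Reardon}. For $P$ parameters, Lerch \emph{et al.}~\cite{Lerch} obtain constant error at all points of a cube of side $O(1/P)$, but only at most points of a cube of side $O(1/\sqrt P)$. Cluster expansions and Majorana propagation treat short-time or weakly interacting dynamics with sparse or local couplings~\cite{Wild,Facelli,Zhao}. In a large basis, however, each orbital takes part in a growing number of excitations. Polynomial algorithms without such restrictions are known for other states, notably the single-layer cluster Jastrow ansatz~\cite{Belagali} and paired states under Gaussian circuits~\cite{Oh}.

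Here we show that absolute sums can be replaced by \emph{sums of squares over local blocks}. This is the measure that stays finite when the basis is enlarged. The main tool is a random compression that replaces all orbitals by $O(m)$ fermionic modes at order $m$ of the amplitude expansion. It sums the factorially many diagrams of that order with a cost and a variance that are only exponential in $m$. Since logarithmic order suffices, the total cost is polynomial and does not involve the Full CI dimension.

\section{Methods}

\subsection{Ansatz, fragments and norms}

There are $N$ spin orbitals. After a particle-hole transformation, the Hartree-Fock (HF) determinant is the vacuum $\ket0$. A single or double excitation is then a product $E_\mu=c^\dagger_{p_1}\cdots c^\dagger_{p_r}$ with $r=2$ or $4$, and different excitations use different sets of modes. For $P$ real amplitudes we consider both standard forms of the ansatz,
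\begin{equation}
U_{\rm exp}=\exp\sum_\mu\theta_\mu(E_\mu-E_\mu^\dagger),\qquad
U_{\rm prod}=\prod_\mu e^{\theta_\mu(E_\mu-E_\mu^\dagger)} .
\end{equation}
The second is the Trotterized form. Its energy depends on the order of the factors~\cite{Grimsley}, and we allow any order.

Write $\hat H=\sum_O h_O\,O$, where each $O$ is a product of at most four operators $c_p$, $c_p^\dagger$ and the $h_O$ are real. No locality of $\hat H$ is assumed. Put
\begin{equation}
\mathcal E=\bra0U^\dagger\hat HU\ket0,\qquad \lambda=\sum_O|h_O|,\qquad \delta=\epsilon/\lambda\le\tfrac12 .
\end{equation}
To \emph{estimate} a quantity means to find it within $\pm\epsilon$ with probability at least $2/3$. We count real arithmetic operations, after a preprocessing of the input that is polynomial in $N$. For a random variable $Y$ we write $\rms Y=(\Ex Y^2)^{1/2}$.

Partition the modes into \emph{fragments} $A$ of arbitrary size, for example the orbitals of one monomer. Partition the excitations into \emph{blocks} $Z$. All excitations of a block have the same degree $r$, and their first, second, \dots, $r$-th operators lie in fixed fragments $A_1,\dots,A_r$, which need not be distinct. We say that $Z$ \emph{touches} these fragments. Let $\Delta$ bound the number of blocks that touch any one fragment. A completely unstructured ansatz has one fragment, two blocks and $\Delta=2$. The operator $\hat n_A$ counts the quanta (particles and holes) in $A$, and $\hat n_Z$ counts those in the fragments touched by $Z$.

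Let $\theta_Z$ be the amplitudes of block $Z$. For $U_{\rm exp}$ we use the Euclidean norm $\|\cdot\|_2$. For $U_{\rm prod}$ we sort the amplitudes as $|\theta_{(1)}|\ge|\theta_{(2)}|\ge\cdots$, call $j$ the \emph{rank} of $\theta_{(j)}$, and use
\begin{equation}
\|\theta\|_*^2=\sum_j\theta_{(j)}^2\,(1+\log_2j)^4 .
\end{equation}
Clearly $\|\theta\|_*\le(1+\log_2P)^2\|\theta\|_2$. Since $|\theta_{(j)}|\le j^{-1/p}\|\theta\|_p$, we also have $\|\theta\|_*\le K_p\|\theta\|_p$ for every $p<2$, with $K_p$ independent of $P$.

\subsection{The size of a cluster operator}

For a real tensor $t$ of degree $r$, put $C(t)=\sum t_{p_1\dots p_r}c^\dagger_{p_1}\cdots c^\dagger_{p_r}$, and let $\|t\|$ be the Euclidean norm of its entries. For $r=1$ the operator norm of $C(t)$ is $\|t\|$. The next lemma adapts Christiansen's Hilbert-Schmidt estimate~\cite{Christiansen} to pure creation operators, using his anticommutator argument.

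\begin{lemma}\label{L1}
Let $r=2$ or $4$, and let $\chi$ have at most $k$ quanta in a set of modes that supports $t$. Then $\|C(t)\chi\|$ and $\|C(t)^\dagger\chi\|$ are at most $3(k+4)\|t\|\,\|\chi\|$.
\end{lemma}

\begin{pf}
We may discard the other modes. We may also antisymmetrize $t$, which preserves $C(t)$ and does not increase $\|t\|$. Let $a_r(k)$ be the largest norm of $C(t)^\dagger$ on states with at most $k$ quanta, over $\|t\|=1$. Let $t_p$ and $t_{pq}$ be the slices of $t$ with the first one or two indices fixed. From $C(t)^\dagger=\sum_pC(t_p)^\dagger c_p$ and the Cauchy-Schwarz inequality,
\begin{equation}
a_{r+1}(k)\le\sqrt k\;a_r(k-1).
\end{equation}
In particular $a_2(k)\le\sqrt k$. For an antisymmetric tensor of degree three, normal ordering gives
\begin{equation}
\{C(t),C(t)^\dagger\}=9\sum_pC(t_p)C(t_p)^\dagger-18\sum_{pq}C(t_{pq})C(t_{pq})^\dagger+6\|t\|^2 .
\end{equation}
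The left side dominates $C(t)C(t)^\dagger$, so $a_3(k)^2\le9k+6$ and $a_4(k)\le3k$. Taking adjoints, $C(t)$ has norm at most $a_r(k+r)\|t\|$ on states with at most $k$ quanta.
\end{pf}

The bound is linear in $k$. For four bosonic operators it would be quadratic, and the expansions below could diverge.

\subsection{Compressing the orbital space}

Let $\mathfrak h=\bigoplus_A\mathfrak h_A$ be any real one-particle space. A \emph{letter} is an operator $C(t)$ or $C(t)^\dagger$ with $t\in\mathfrak h_{A_1}\otimes\cdots\otimes\mathfrak h_{A_r}$ and $r\in\{1,2,4\}$. Its $r$ indices are its \emph{legs}. A \emph{word} $W$ is a product of $L$ letters, with tensors $t_1,\dots,t_L$.

We have $\bra0W\ket0=0$ unless, on each fragment $A$, the word has equally many creation and annihilation legs, say $q_A$ of each. Put $q=\sum_Aq_A$, and let $k_j$ be the sum of $q_A$ over the fragments touched by letter $j$.

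\begin{lemma}\label{L2}
There is a random variable $Y$, linear in each $t_j$, with
\begin{equation}
\Ex Y=\bra0W\ket0,\qquad \rms Y\le(3e)^q\prod_jb_j\|t_j\| ,
\end{equation}
where $b_j=1$ for letters of degree one and $b_j=3(k_j+4)$ otherwise. If each $t_j$ is a sum of $O(P)$ product tensors whose factors have at most $d$ nonzero entries, one sample costs $O\big(L(q+1)^4(Pd+2^q)\big)$ operations.
\end{lemma}

\begin{pf}
\emph{Construction.} Give fragment $A$ a set of $q_A$ new modes, called \emph{colors}. For each color $a$ of $A$, draw a vector $g_a\in\mathfrak h_A$ of independent uniform signs, and one more sign $\xi_a$. Replace each tensor $t$, viewed as a multilinear form, by
\begin{equation}
t'_{a_1\dots a_r}=t(g_{a_1},\dots,g_{a_r}),
\end{equation}
where $a_i$ runs over the colors of $A_i$. In annihilation letters, multiply this entry by $\xi_{a_1}\cdots\xi_{a_r}$. Entries with a repeated color do not contribute to $C(t')$, and we set them to zero. This gives a word $W'$ on $q$ modes, which we evaluate exactly in its Fock space of dimension $2^q$. The output is
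\begin{equation}
Y=\frac{\prod_a\xi_a}{\prod_Aq_A!}\;\bra0W'\ket0 .
\end{equation}
Only the coordinates of the $g_a$ that are used need to be drawn, which gives the stated cost.

\emph{Mean.} By Wick's theorem, $\bra0W\ket0$ is a signed sum of diagrams. In each diagram, lines join creation legs to annihilation legs that act later on the same fragment. There are exactly $q_A$ lines on $A$, and each carries the identity matrix of $\mathfrak h_A$. The word $W'$ has the same diagrams with the same signs, but a line on $A$ carries $\sum_a\xi_ag_ag_a^T$.

Expand these sums by giving each line a color. After multiplying by $\prod_a\xi_a$ and averaging over $\xi$, only colorings that use each color an odd number of times survive. There are as many lines as colors, so each color is used exactly once. There are $\prod_Aq_A!$ such colorings. In each of them the lines carry independent matrices $g_ag_a^T$, whose mean is the identity. Hence $\Ex Y=\bra0W\ket0$.

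\emph{Second moment.} The fragments touched by letter $j$ contain only $k_j$ colors, so Lemma~\ref{L1} gives $|\bra0W'\ket0|\le\prod_jb_j\|t_j'\|$. Expand $\Ex\prod_j\|t'_j\|^2$ as a sum over colors and tensor indices. It can only increase if we replace all tensor entries by their absolute values and the entries of the $g_a$ by standard Gaussians.

Fix the colors. The Gaussian average is a sum over pairings of legs of equal color, and each pairing is a closed network containing two copies of every tensor. No leg is paired with another leg of the same copy, because those legs have distinct colors. Such a network is at most $\prod_j\|t_j\|^2$. To see this, contract two tensors over all their common legs, apply the Cauchy-Schwarz inequality, and repeat.

The number of pairings is the average of the corresponding monomial in \emph{scalar} standard Gaussians $\gamma_a$. We now sum over all colors, distinct or not. The word has $2q_A$ legs on $A$, so
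\begin{equation}
\Ex\prod_j\|t'_j\|^2\le\prod_j\|t_j\|^2\prod_A\Ex\Big(\sum_{a=1}^{q_A}\gamma_a^2\Big)^{2q_A}
\le\prod_j\|t_j\|^2\prod_A(3q_A)^{2q_A}.
\end{equation}
The last step applies the inequality of arithmetic and geometric means to the moment $\prod_{i=0}^{2q_A-1}(q_A+2i)$. Finally, $(3q_A)^{q_A}/q_A!\le(3e)^{q_A}$.
\end{pf}

The construction combines the idea of color coding~\cite{AYZ,Brand} with the sign average of Glynn's formula for the permanent~\cite{Glynn}. Sketches of a single tensor network are studied in Ref.~\cite{Heddes}. Here one sketch handles all diagrams together and retains their fermionic cancellations.

\subsection{Removing the Trotter order}

Since $E_\mu^2=0$, each Trotter factor is a product of three \emph{shears},
\begin{equation}\label{shear}
e^{\theta(E-E^\dagger)}=\big(1+\tan\tfrac\theta2\,E\big)\big(1-\sin\theta\,E^\dagger\big)\big(1+\tan\tfrac\theta2\,E\big).
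\end{equation}
This is the usual factorization of a plane rotation, applied to each pair of determinants connected by $E$. The inverse of a shear is obtained by changing the sign of its coefficient.

We encode the order of the shears in inner products. Such Gram representations are standard in fermionic perturbation theory, where time ordering is a known obstacle to bounding them uniformly~\cite{Pedra}. We give short vectors to large amplitudes by means of a Gilbert-Moore alphabetic code~\cite{Gilbert}, in the spirit of Rademacher-Menshov chaining.

\begin{lemma}\label{L3}
Let ordered positions $i$ have weights $\pi_i>0$ with $\sum_i\pi_i\le1$. There are $0/1$ vectors $u_i,v_i$, each with at most $\log_2(4/\pi_i)$ nonzero entries, such that $\langle v_i,u_{i'}\rangle$ equals $1$ if $i>i'$ and $0$ otherwise.
\end{lemma}

\begin{pf}
Lay intervals of lengths $\pi_i$ consecutively in $[0,1)$. Inside the $i$-th, choose a dyadic interval $I_i$ of length at least $\pi_i/4$. Index coordinates by dyadic intervals. Let $u_i$ mark those whose left half contains $I_i$, and let $v_i$ mark those whose right half contains $I_i$. An interval is marked by both $u_{i'}$ and $v_i$ exactly when $i'<i$ and it is the smallest dyadic interval containing $I_{i'}$ and $I_i$.
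\end{pf}

Consider a vacuum expectation of creation and annihilation operators, with positions numbered from right to left. At position $i$, replace $c_p^\dagger$ by the creation operator of $u_i\otimes e_p$, and $c_p$ by the annihilation operator of $v_i\otimes e_p$. Then move all annihilators to the left, keeping the sign of the permutation. By Lemma~\ref{L3}, all Wick contractions are unchanged, and so is the expectation. We call this operation \emph{lifting}. Contractions never join different fragments, so each fragment may use its own vectors $u_i,v_i$.

\subsection{Taylor coefficients of the energy}

Attach a variable $x_Z$ to each block. For the exponential ansatz, $U(x)$ is obtained by multiplying $\theta_Z$ by $x_Z$. For the product ansatz, we multiply the \emph{shear coefficients} of block $Z$ by $x_Z$. In both cases $U(1,\dots,1)=U$. For a term $O$ of the Hamiltonian, expand
\begin{equation}
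\bra0U(y)^{-1}\,O\,U(x)\ket0=\sum_{\nu,\nu'}F_{\nu\nu'}\,x^\nu y^{\nu'} .
\end{equation}
The \emph{order} of $(\nu,\nu')$ is $m=|\nu|+|\nu'|$. A \emph{label} $\ell$ is a block together with a side, ket or bra, that has nonzero exponent $\nu_\ell$. There are at most $m$ labels, and at most $2\Delta$ of them touch any fragment.

From now on $\rho>0$ bounds $\|\theta_Z\|_2$ for all blocks of the exponential ansatz, or $\|\theta_Z\|_*$ for all blocks of the product ansatz. In the product case we require $\rho\le1$, and the same excitation may occur in several different blocks.

\begin{lemma}\label{L4}
Each $F_{\nu\nu'}$ of order $m$ has an unbiased estimator with root mean square at most $D_0^{m+1}\rho^m$ and cost at most $D_0^{m+1}P\log2P$, where $D_0$ is polynomial in $\Delta$.
\end{lemma}

\begin{pf}
We first show that
\begin{equation}\label{avg}
F_{\nu\nu'}=\frac{2^m}{\prod_\ell\nu_\ell!}\;\Ex\big[\pm\bra0W\ket0\big],
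\end{equation}
where the random word $W$ has $\nu_\ell$ letters for each label $\ell$ and at most four letters of degree one for $O$.

For the exponential ansatz, let $T_Z=\sum_{\mu\in Z}\theta_\mu E_\mu$, whose tensor has norm $\|\theta_Z\|_2$. Expanding the exponentials gives Eq.~\eqref{avg}. The letters on each side are put in uniformly random order, and each is $T_Z$ or $T_Z^\dagger$ with equal probability.

For the product ansatz, give every shear and every factor of $O$ its own position. On each fragment, a shear whose amplitude has rank $j$ in its block receives the weight $1/(16\Delta j^2)$. Four positions for $O$ receive the weight $1/(16\Delta)$. There are six shears per amplitude, so the weights sum to at most $(\pi^2+4)/16<1$. The vectors of Lemma~\ref{L3} then have squared norm at most $\kappa(1+\log_2j)$, with $\kappa=\log_2(64\Delta)$.

Expand the product as a sum over subsets of shears, and lift each term. The shears are even, so the reordering sign depends only on $O$. Let $S_\ell$ be the sum of the lifted creation terms of label $\ell$, with their coefficients, and let $R_\ell^\dagger$ be the sum of its lifted annihilation terms. The lifted creation terms commute and square to zero. Their products over all subsets of size $b$ therefore sum to $S_\ell^b/b!$, and likewise for $R_\ell^\dagger$. This gives Eq.~\eqref{avg}, with the number of letters $S_\ell$ binomially distributed.

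Different excitations of a block give orthogonal lifted tensors. For $|\theta_\mu|\le1$, the coefficients of $E_\mu$ in Eq.~\eqref{shear} have absolute sum at most $2|\theta_\mu|$, and so does the coefficient of $E_\mu^\dagger$. Each of the at most four legs contributes a factor at most $[\kappa(1+\log_2j)]^{1/2}$. Hence
\begin{equation}\label{lifted}
\text{the tensors of $S_\ell$ and $R_\ell$ have norm at most }2\kappa^2\|\theta_Z\|_* .
\end{equation}
The norms of the lifted factors of $O$ have product at most $\kappa^2$.

In either case, draw $W$ and apply Lemma~\ref{L2}. We have $q\le2m+2$. All letters of a label $\ell$ have the same value $k_\ell$, and $\sum_\ell k_\ell\le2\Delta q$. The inequality $z^n/n!\le\Delta^ne^{z/\Delta}$ gives
\begin{equation}
\prod_\ell\frac{(k_\ell+4)^{\nu_\ell}}{\nu_\ell!}\le\Delta^me^{2q+4m}.
\end{equation}
The root mean square is therefore at most $\kappa^2(3e)^qe^{2q+4m}(12\kappa^2\Delta\rho)^m$. The cost follows from Lemma~\ref{L2} with $d=O(\kappa\log2P)$.
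\end{pf}

Now set all variables equal to $s$ and define the entire function
\begin{equation}
f(s)=\sum_O\frac{h_O}\lambda\bra0U(s)^{-1}\,O\,U(s)\ket0=\sum_mf_ms^m,\qquad f(1)=\mathcal E/\lambda .
\end{equation}
Join two blocks, or a block and $O$, if they touch a common fragment. Call $(\nu,\nu')$ \emph{connected} if $O$ and the blocks with $\nu_Z+\nu'_Z>0$ form a connected graph. The following linked-cluster argument is standard; see Ref.~\cite{Wild}.

\begin{lemma}\label{L5}
In the expansion of the operator $U(x)^{-1}OU(x)$, the pairs $(\nu,\nu')$ that are not connected cancel. At most $(128\Delta^2)^m$ pairs of order $m$ are connected. Consequently $f_m$ has an unbiased estimator with root mean square at most $D^{m+1}\rho^m$ and cost at most $D^{m+1}P\log2P$, where $D\ge2$ is polynomial in $\Delta$.
\end{lemma}

\begin{pf}
To extract the coefficient of $x^{\nu+\nu'}$, we may set all other variables to zero. The blocks outside the component of $O$ then form a factor of $U(x)$ that commutes with $O$ and with the remaining factor, so it cancels against its inverse. Thus the coefficient vanishes if any such block is present.

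The graph has degree at most $4\Delta$. For $m\ge1$, a connected set consisting of $O$ and between one and $m$ blocks is the vertex set of a walk of length $2m$ from $O$. There are at most $(4\Delta)^{2m}$ such walks, and each set supports at most $\binom{3m-1}{m}\le8^m$ pairs of order $m$. This also lists the pairs. To estimate $f_m$, draw $O$ with probability $|h_O|/\lambda$, add the estimators of Lemma~\ref{L4} over all connected pairs, and multiply by the sign of $h_O$.
\end{pf}

One sample of $f_m$ thus consists of the following steps:
\begin{itemize}
\item Draw a term of the Hamiltonian and list the connected pairs of order $m$.
\item For each pair, draw a word, lifted if the ansatz is Trotterized.
\item Compress the word to at most $2m+2$ modes with random signs.
\item Evaluate the compressed word by ordinary state-vector simulation.
\end{itemize}

\section{Applications, results and discussion}

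We have two objectives: (i) to remove the Full CI dimension from the cost of an energy, and (ii) to remove the factor $P$ between the cost of an energy and that of a gradient. Table~\ref{T1} summarizes the results. In every row, both the number of fragments and their sizes are unrestricted.

\begin{table}
\caption{Proved classical costs for UCCSD with $P$ amplitudes and error $\epsilon$.}
\begin{ruledtabular}
\begin{tabular}{llll}
Ansatz & Hypothesis & Output & Operations\\
\hline
Exponential & $\max_Z\|\theta_Z\|_2\le\rho_0(\Delta)$ & energy and gradient & $\tilde O(P)\,(\lambda/\epsilon)^2$\\
Trotterized, any order & $\max_Z\|\theta_Z\|_*\le\rho_0(\Delta)$ & energy and gradient & $\tilde O(P)\,(\lambda/\epsilon)^2$\\
Exponential & $\max_Z\|\theta_Z\|_2=O(1)$ & energy & $\tilde O(P)\,(\lambda/\epsilon)^{O(1)}$\\
Trotterized, any order & $\|\theta\|_*=O(1)$ & energy & $\tilde O(P)\,(\lambda/\epsilon)^{O(1)}$\\
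Trotterized, layered order & $\max_Z\|\theta_Z\|_*=O(1)$ & energy & $\tilde O(P)\,(\lambda/\epsilon)^{O(1)}$\\
\end{tabular}
\end{ruledtabular}
\footnotetext[1]{$\Delta$ is constant, and $\tilde O$ hides powers of $\log P$.}
\label{T1}
\end{table}

\subsection{Energies and gradients at weak correlation}

\begin{theorem}\label{Th1}
Let $\rho_0=1/(4D^2)$, with $D=D(\Delta)$ from Lemma~\ref{L5}. Suppose that all blocks satisfy $\|\theta_Z\|_2\le\rho_0$ for $U_{\rm exp}$, or $\|\theta_Z\|_*\le\rho_0$ for $U_{\rm prod}$ in any order. Then $\mathcal E$ can be estimated with $O\big(P\log(2P)\,\lambda^2/\epsilon^2\big)$ operations. All $P$ derivatives $\partial\mathcal E/\partial\theta_\mu$ can be estimated simultaneously with $O\big(P\log^6(2P)\,\lambda^2/\epsilon^2\big)$ operations. The constants depend only on $\Delta$.
\end{theorem}

\begin{pf}
By Lemma~\ref{L5}, the estimator of $f_m$ has root mean square at most $B(2D)^{-m}$, with $B=D$. The same bound holds for $|f_m|$. Let $M$ be the least integer with $B(2D)^{-M}\le\delta/2$. The orders above $M$ then contribute at most $\delta/2$.

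For each $m\le M$, average $\lceil24(B/\delta)^2(2D)^{-m}\rceil$ independent samples. The sum of these averages has variance at most $\delta^2/12$. By Chebyshev's inequality it is within $\delta$ of $f(1)$ with probability at least $2/3$. The cost, in units of $P\log2P$, is
\begin{equation}
\sum_{m\le M}\big[24(B/\delta)^2(2D)^{-m}+1\big]D^{m+1}=O(B^2/\delta^2),
\end{equation}
because $D^M=O(B/\delta)$.

For the gradient, freeze the ranks used in the lifting. The estimator remains unbiased for all nearby $\theta$, and its distribution of random choices does not depend on $\theta$. Its derivative is therefore unbiased for $\partial f_m/\partial\theta_\mu$. Differentiation replaces one of at most $m$ letters by a letter of the same type, with norm at most $2\kappa^2(1+\log_2P)^2$. Repeating the bounds of Lemmas~\ref{L4} and~\ref{L5}, the root mean square is at most
\begin{equation}
mD^{m+1}\rho_0^{m-1}(1+\log_2P)^2\le B(2D)^{-m},\qquad B=4D^3(1+\log_2P)^2 .
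\end{equation}
Reverse-mode differentiation gives all $P$ derivatives of a sample at a constant multiple of its cost~\cite{Baur}. Run the scheme above with the new $B$, and take componentwise medians over $O(\log2P)$ runs.
\end{pf}

For comparison, a quantum computer that samples the terms of $\hat H$ runs $P$ excitation gates $O(\lambda^2/\epsilon^2)$ times to obtain one energy. Theorem~\ref{Th1} matches this count up to logarithms and includes the gradient. Better quantum estimators, such as amplitude estimation, can still give a polynomial speedup.

\subsection{The exponential ansatz beyond weak correlation}

For large $\rho$ the series for $f(1)$ is no longer controlled by Lemma~\ref{L5}. We instead bound $f$ near the interval $[0,1]$ and use Barvinok's interpolation method~\cite{Barvinok}, as Wild and Alhambra do for spin systems~\cite{Wild}. Our blocks have no bound on their operator norms that is independent of the fragment size, so we first control the number of quanta. This is done by a Gronwall argument of the kind used in mean-field dynamics~\cite{Rodnianski}.

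\begin{theorem}\label{Th2}
For all $\rho$ and $\Delta$ there is a constant $K(\rho,\Delta)$ with the following property. If $\|\theta_Z\|_2\le\rho$ for all blocks, the energy of $U_{\rm exp}\ket0$ can be estimated with $P\log(2P)\,(\lambda/\epsilon)^{K(\rho,\Delta)}$ operations.
\end{theorem}

\begin{pf}
Put $G=\sum_Z(T_Z-T_Z^\dagger)$, $\psi(s)=e^{sG}\ket0$, $\beta=180\rho\Delta^2$ and $\alpha=e^{-\beta}/4$.

\emph{Step 1: local numbers of quanta.} For a set $X$ of fragments let $\hat n_X=\sum_{A\in X}\hat n_A$. We claim that
\begin{equation}\label{tail}
\|e^{\alpha\hat n_X}\psi(s)\|\le e^{|X|/3}\qquad(0\le s\le1).
\end{equation}
Join two fragments if some block touches both. This graph has degree at most $3\Delta$. The weights $w_A=(6\Delta)^{-{\rm dist}(A,X)}$ therefore satisfy $\sum_Aw_A\le2|X|$. Let $\hat w=\sum_Aw_A\hat n_A$, and let $w_Z$ be the largest weight touched by $Z$. Since $w_Z\le6\Delta w_A$ whenever $Z$ touches $A$,
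\begin{equation}
\sum_Zw_Z\hat n_Z\le6\Delta^2\hat w,\qquad\sum_Zw_Z\le2\Delta|X| .
\end{equation}

Put $a(s)=e^{-\beta s}/4$ and $\chi=e^{a\hat w}\psi(s)$, and write $\langle\cdot\rangle=\bra\chi\cdot\ket\chi$. The operator $T_Z$ raises $\hat w$ by a definite amount $d_Z\le4w_Z$. Thus $ad_Z\le1$ and $2\sinh(ad_Z)\le10aw_Z$. Decomposing $\chi$ into eigenvectors of $\hat n_Z$, Lemma~\ref{L1} gives $|\langle T_Z\rangle|\le3\rho\langle\hat n_Z+4\rangle$. Hence
\begin{align}
\frac12\frac d{ds}\|\chi\|^2&=-\beta a\langle\hat w\rangle+\sum_Z2\sinh(ad_Z)\langle T_Z\rangle\nonumber\\
&\le(180\rho\Delta^2-\beta)\,a\langle\hat w\rangle+240\rho\Delta|X|\,a\|\chi\|^2 .
\end{align}
The first term vanishes, and $\int_0^1a\,ds\le1/(4\beta)$. So $\|\chi\|\le e^{|X|/3}$. Equation~\eqref{tail} follows from $a\hat w\ge\alpha\hat n_X$.

\emph{Step 2: a bound near the interval.} Fix $s\in[0,1]$ and expand $\bra{\psi(s)}e^{-zG}Oe^{zG}\ket{\psi(s)}$ in $z$. By Lemma~\ref{L5}, only connected pairs contribute. Each has the form~\eqref{avg}, with $\psi(s)$ in place of the vacuum.

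Consider one word $W$ of order $m$. Let $X$ be the set of at most $4m$ fragments touched by its labels. Let $e_\ell$ count the legs of $W$ on the fragments touched by $\ell$, and let $\hat n_\ell$ count the quanta there. The word shifts each $\hat n_A$ by a definite amount, so it maps different joint eigenspaces of the $\hat n_A$ to orthogonal subspaces. Applying Lemma~\ref{L1} on each eigenspace gives
\begin{equation}
\|W\psi(s)\|\le\Big\|\prod_\ell\big[3\rho(\hat n_\ell+e_\ell+4)\big]^{\nu_\ell}\psi(s)\Big\| .
\end{equation}
We have $\sum_\ell\hat n_\ell\le2\Delta\hat n_X$ and $\sum_\ell e_\ell\le2\Delta(4m+4)$. Using $z^n/n!\le(2\Delta/\alpha)^ne^{\alpha z/2\Delta}$ and then Eq.~\eqref{tail}, we obtain
\begin{equation}
\frac{2^m\|W\psi(s)\|}{\prod_\ell\nu_\ell!}\le\Big(\frac{12\rho\Delta}\alpha\Big)^me^{2m+1}\|e^{\alpha\hat n_X}\psi(s)\|\le e\Big(\frac{12e^4\rho\Delta}\alpha\Big)^m .
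\end{equation}
Summing over connected pairs gives $|f^{(m)}(s)|/m!\le e\,\Gamma^m$, with $\Gamma=1+1536e^4\rho\Delta^3/\alpha$. Therefore $|f|\le2e$ within distance $1/(2\Gamma)$ of $[0,1]$.

\emph{Step 3: continuation.} Let
\begin{equation}
\varphi(z)=-\frac{\log(1-z)}{4\Gamma},\qquad z_0=1-e^{-4\Gamma},\qquad z_1=1-\tfrac12e^{-4\Gamma}.
\end{equation}
Then $\varphi(z_0)=1$. For $|z|\le z_1$, the real part of $4\Gamma\varphi(z)$ lies in $[-\log2,\,4\Gamma+\log2]$, and its imaginary part lies in $[-\pi/2,\pi/2]$. So $\varphi(z)$ is within $1/(2\Gamma)$ of $[0,1]$, and $|f(\varphi(z))|\le2e$.

By Cauchy's estimate, the Taylor polynomial of $f\circ\varphi$ of degree $M$, evaluated at $z_0$, differs from $f(1)$ by at most
\begin{equation}
4e^{4\Gamma+1}\big(1-\tfrac12e^{-4\Gamma}\big)^{M+1}.
\end{equation}
This is at most $\delta/2$ for some $M=O\big(\Gamma e^{4\Gamma}\log(1/\delta)\big)$. The value of the polynomial is $\sum_{m\le M}\sigma_mf_m$, where $\sigma_m$ is the degree-$M$ truncation of $\varphi^m$ at $z_0$. The Taylor coefficients of $\varphi$ are nonnegative, so $0\le\sigma_m\le1$.

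By Lemma~\ref{L5}, averaging reduces the root-mean-square error of each $f_m$ to $\delta/[4(M+1)]$ at a total cost of $\delta^{-2}[D(1+\rho)]^{O(M)}P\log2P$. This is $P\log2P$ times a fixed power of $1/\delta$. Chebyshev's inequality completes the proof.
\end{pf}

\subsection{The Trotterized ansatz beyond weak correlation}

\begin{theorem}\label{Th3}
If $\|\theta\|_*\le R$, the energy of $U_{\rm prod}\ket0$, for any order of the factors, can be estimated with $P\log(2P)\,(\lambda/\epsilon)^{\exp O(1+R^2)}$ operations. No locality is required.
\end{theorem}

\begin{pf}
We use a single fragment.

\emph{Step 1: truncating a short run.} Consider a run of consecutive factors with distinct excitations, whose amplitudes have $\|\cdot\|_*\le\rho\le1$. Let $V(x)=\sum_mV_mx^m$ be its product of shears, with one common variable $x$. We claim that there is an absolute constant $K_0\ge2$ such that
\begin{equation}\label{trunc}
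\|V_m\chi\|\le K_0^k(K_0\rho)^m\|\chi\|
\end{equation}
whenever $\chi$ has at most $k$ quanta.

It suffices to bound $\bra\phi V_m\ket\chi$ for states $\phi$ with at most $k+4m$ quanta. Write $\chi$ and $\phi$ as polynomials in creation operators acting on the vacuum. Give them the first and last positions, each with weight $1/16$, and give shears of rank $j$ in the run the weight $1/(16j^2)$. Lifting as in Lemma~\ref{L4}, now with $\kappa=6$, yields
\begin{equation}
\bra\phi V_m\ket\chi=\sum_{a+b=m}\frac{\langle R^a\tilde\phi\,|\,S^b\tilde\chi\rangle}{a!\,b!},
\end{equation}
where $\|\tilde\chi\|\le6^{k/2}\|\chi\|$ and $\|\tilde\phi\|\le6^{(k+4m)/2}\|\phi\|$. Here $S$ and $R$ denote lifted creation operators. By Eq.~\eqref{lifted}, each is a sum of two letters of norm at most $72\rho$. Lemma~\ref{L1} gives
\begin{equation}
\frac{\|S^b\tilde\chi\|}{b!}\le\frac{(432\rho)^b}{b!}\prod_{j=1}^b(k+4j)\,\|\tilde\chi\|\le2^k(3456\rho)^b\|\tilde\chi\| .
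\end{equation}
The same bound holds for $R^a\tilde\phi$, with $k+4m$ in place of $k$. Multiplying and summing proves Eq.~\eqref{trunc}. The proof applies equally to $V'(x)=[V(x)^{-1}]^\dagger$, which is also a product of shears and satisfies $V'(1)=V(1)$.

\emph{Step 2: cutting the circuit.} Fix $\rho=1/(2K_0)$. Let $\omega_\mu=|\theta_\mu|(1+\log_2j)^2$, where $j$ is the rank of $\theta_\mu$ among all amplitudes. Then $\sum_\mu\omega_\mu^2\le R^2$. Ranks can only decrease in a subset, so the squared $*$-norm of any subset is at most its sum of $\omega_\mu^2$.

Split each factor with $\omega_\mu>\rho$ into $\lceil|\theta_\mu|/\rho\rceil\le2\omega_\mu^2/\rho^2$ equal factors, each forming a run of its own. Cut the remaining stretches greedily into runs with $\sum\omega_\mu^2\le\rho^2$. Two successive runs in a stretch have total weight above $\rho^2$. We therefore obtain $J=O(1+R^2)$ runs, each of $*$-norm at most $\rho$.

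\emph{Step 3: estimation.} Put $\eta=\delta/(20J)$ and $k_0=0$, and define
\begin{equation}
M_j=\big\lceil\log_2\big(K_0^{k_{j-1}}/\eta\big)\big\rceil,\qquad k_j=k_{j-1}+4M_j .
\end{equation}
Truncate run $j$ at order $M_j$. Its input has at most $k_{j-1}$ quanta, so by Eq.~\eqref{trunc} the error is at most $\eta$ times the norm of the input. The exact runs are unitary. The resulting state $\tilde\psi$ is thus within $(1+\eta)^J-1\le\delta/10$ of $U\ket0$. The same holds for the state $\tilde\psi'$ built from the $V'$. Hence $\bra{\tilde\psi'}O\ket{\tilde\psi}$ differs from $\bra0U^\dagger OU\ket0$ by at most $\delta/4$.

The recursion gives $M=\sum_jM_j\le e^{O(J)}\log(1/\delta)$. Take the singles and the doubles of each run as blocks, so that $\Delta\le2J$. Then $\bra{\tilde\psi'}O\ket{\tilde\psi}$ is a sum of at most $2^{2M+4J}$ coefficients $F_{\nu\nu'}$, each of order at most $2M$. Draw $O$ as before and estimate these coefficients by Lemma~\ref{L4}. The root mean square of one sample, and its cost divided by $P\log2P$, are both $e^{O((M+J)\log2J)}$. Averaging to error $\delta/2$ gives the stated cost.
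\end{pf}

The blocks can always be arranged greedily in at most $4\Delta$ layers, such that blocks in one layer touch disjoint fragments. We call a Trotter order \emph{layered} if it applies such layers one after another, in any order within each layer.

\begin{corollary}
Fix $\Delta$ and any $\rho$. For a layered order with $\|\theta_Z\|_*\le\rho$ for all blocks, the energy can be estimated with $P\log(2P)\,(\lambda/\epsilon)^{O(1)}$ operations.
\end{corollary}

\begin{pf}
In $U^\dagger OU$, all blocks at distance greater than $4\Delta$ from $O$ cancel. At most $Q=(4\Delta)^{4\Delta+1}$ blocks remain. Interleave their sorted lists, so that an amplitude of rank $j$ in its block appears at place at most $Qj$. Sorting minimizes the weighted sum of squares, so their union has $*$-norm at most $\sqrt Q\,(1+\log_2Q)^2\rho$. Apply the proof of Theorem~\ref{Th3} to the reduced circuit of each sampled $O$.
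\end{pf}

\subsection{Large basis sets, clusters and polymers}

The Euclidean hypothesis is adapted to the basis-set problem of Ref.~\cite{Lolur}. Fix an HF determinant $\Phi$ whose orbitals have square-integrable second derivatives, and enlarge the virtual space. Consider the first-order amplitudes $\theta_\mu=-\langle E_\mu\Phi|\hat H|\Phi\rangle/\gamma_\mu$, with energy denominators $\gamma_\mu\ge\gamma>0$. The excited determinants are orthonormal and orthogonal to $\Phi$, so Bessel's inequality gives
\begin{equation}
\|\theta\|_2\le\|(\hat H_{\rm C}-E_{\rm HF})\Phi\|/\gamma ,
\end{equation}
where $\hat H_{\rm C}$ is the continuum Coulomb Hamiltonian. The right side is finite and independent of the virtual basis. In contrast, $\|\theta\|_1$ can be as large as $\sqrt P\,\|\theta\|_2$.

For a water cluster or an HCN polymer, the natural fragments are the monomers. Restricting excitations to neighboring monomers, as in local correlation methods, bounds $\Delta$. The global norm may then grow with the system, while Theorem~\ref{Th2} needs only the norm of each block.

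A simple family shows the gain over earlier guarantees. Take a chain of $\sqrt N$ half-filled fragments with $v=\sqrt N$ modes each. Include all doubles within a fragment or between neighbors, with arbitrary signs and moduli $\Theta(v^{-2})$. The Full CI dimension is $e^{\Theta(N)}$. Each mode occurs in $\Theta(v^3)$ excitations, whose absolute amplitudes sum to $\Theta(\sqrt N)$. The guarantees recalled in the Introduction therefore give no polynomial bound. Every block has Euclidean norm $\Theta(1)$, however, so Theorem~\ref{Th2} applies.

Without any locality, Theorem~\ref{Th2} covers \emph{every} point of a cube of side $O(1/\sqrt P)$ around the HF state, at inverse-polynomial error. Theorem~\ref{Th3} does the same for the Trotterized ansatz with side $O\big(1/(\sqrt P\log^2P)\big)$. For UCCSD, this improves the worst-case side $O(1/P)$ of Ref.~\cite{Lerch}, which treats general circuits.

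\section{Summary and conclusion}

The benchmarks of Ref.~\cite{Lolur} found a cost per VQE iteration proportional to the size of the state vector and to the number of parameters, and placed Full CI as the limit for any simulator. We have shown that this limit does not apply to the estimation of UCCSD energies under the hypotheses of Table~\ref{T1}. The cost is then polynomial in both the size of the system and the size of the basis. For small blocks, the extra factor for the gradient is only polylogarithmic. Where these hypotheses hold along the optimization, evaluating the energy on a quantum computer gives no superpolynomial advantage.

The results have the following limits:
\begin{itemize}
\item The constants are large. The threshold $\rho_0$ is very small, and our exponent in Theorem~\ref{Th2} is doubly exponential in $\rho\Delta^2$. We claim no shorter running time for the particular molecules of Ref.~\cite{Lolur}.
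\item The algorithms evaluate the ansatz at given amplitudes. They do not bound the number of optimizer iterations, or the distance from the UCCSD minimum to the exact ground-state energy.
\item We have not proved that optimized molecular amplitudes satisfy the hypotheses. The block norms can be computed directly at each iteration.
\item The Trotterized ansatz needs the logarithmic weights in $\|\cdot\|_*$. We do not know whether the Euclidean norm alone suffices there.
\end{itemize}

A superpolynomial advantage in UCCSD energy evaluation must therefore be sought outside these conditions, for instance in amplitudes whose local Euclidean norm or range grows with the system. For the exponential ansatz, adding basis functions or weakly coupled monomers is not enough while the block norms and $\Delta$ stay bounded.

\end{document}
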